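\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15.5cm, textheight=21cm, hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\title{Odd-fold graph covers attaining the density bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a loopless multigraph of maximum degree $\Delta$, and let $\ell\ge3$ be odd. Write $s_\ell(G)$ and $a_\ell(G)$ for the least chromatic index of a cyclic and of an arbitrary $\ell$-fold cover of $G$. Chen, van der Holst, Luo, and Ma conjectured that $s_\ell(G)$ equals a lower bound $L_\ell(G)$ given by degrees and odd vertex sets. Wang proved that $s_\ell(G)\le\max\{\Delta+1,L_\ell(G)\}$ and found counterexamples with $\Delta=3\ell$. We show that the term $\Delta+1$ can be dropped, so that the conjecture is true, for every graph once $\ell\ge\Delta(\Delta-1)$. It suffices that $\ell\ge\Delta$ when $\Delta$ is odd, and that $\ell\ge\Delta/2$ when $\Delta\equiv2\pmod4$. For arbitrary covers we give an exact criterion in terms of $T$-joins. It yields $a_\ell(G)=L_\ell(G)$ whenever $\Delta\le2\ell+1$, and whenever $\Delta$ is odd and at most $5\ell/2$. We also obtain counterexamples with $\Delta=k\ell$ for every $k\ge3$.
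\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite and may have parallel edges. They have no loops unless we say otherwise, and a graph whose covers we study has at least one edge. We write $\Delta(G)$ for the maximum degree of $G$, and $\partial_G(S)$ for the set of edges joining $S\subseteq V(G)$ to its complement. The graph $kG$ has $k$ parallel copies of each edge of $G$, and an $r$-factor is an $r$-regular spanning subgraph. For $T\subseteq V(G)$, a \emph{$T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$. When $T$ is the whole vertex set, we speak of a \emph{$V$-join}.

An \emph{$\ell$-fold cover} of $G$ is obtained by replacing each vertex with a fiber of $\ell$ vertices, and each edge $uv$ with a perfect matching between the fibers of $u$ and $v$. The edges of this matching are the lifts of $uv$. The cover is \emph{cyclic} if the fibers are the sets $\{v\}\times\Z_\ell$ and each matching has the form $\{(u,i)(v,i+\alpha):i\in\Z_\ell\}$, where the voltage $\alpha\in\Z_\ell$ may depend on the edge. Let $a_\ell(G)$ be the least chromatic index of an $\ell$-fold cover of $G$, and let $s_\ell(G)$ be the least chromatic index of a cyclic one.

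Chen, van der Holst, Luo, and Ma~\cite{CHLM} showed that $s_\ell(G)=\Delta(G)$ for even $\ell$. When $\ell$ is odd, the fibers over an odd set of vertices form an odd set in the cover, and counting the edges inside it gives the lower bound
\begin{align*}
L_\ell(G):=\max\left\{\Delta(G),\ \max_{\substack{S\subseteq V(G)\\ |S|\ge3\text{ odd}}}\left\lceil\frac{2\ell|E(G[S])|}{\ell|S|-1}\right\rceil\right\}.
\end{align*}
They computed $s_\ell$ for edge-critical graphs and conjectured that this bound is always attained.

\begin{conjecture}[\cite{CHLM}]\label{conj}
If $\ell\ge3$ is odd, then $s_\ell(G)=L_\ell(G)$ for every graph $G$.
\end{conjecture}

Luo, Ma, Stephens, and Ye~\cite{LMSY} proved the equality for bridgeless cubic graphs. Wang~\cite{Wang} then disproved the conjecture for every odd $\ell\ge3$, using $3\ell$-regular graphs built from the Petersen graph. He also showed, by means of the Goldberg--Seymour Theorem, that the error is at most one.

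\begin{theorem}[{\cite[Theorem~1.2]{Wang}}]\label{thm:wang}
If $\ell\ge3$ is odd, then every graph $G$ satisfies
\begin{align*}
L_\ell(G)\le a_\ell(G)\le s_\ell(G)\le\max\{\Delta(G)+1,L_\ell(G)\}.
\end{align*}
\end{theorem}

What remains is to decide between $\Delta(G)$ and $\Delta(G)+1$ when $L_\ell(G)=\Delta(G)$. To describe this case, put
\begin{align*}
\lambda(G):=\min_{\substack{S\subseteq V(G)\\ |S|\text{ odd}}}\bigl(\Delta(G)|S|-2|E(G[S])|\bigr).
\end{align*}
This is the least deficiency of an odd set, in the terminology of~\cite{Wang}. It is nonnegative and has the parity of $\Delta(G)$. For a regular graph it is the least value of $|\partial_G(S)|$ over odd sets $S$. Rearranging the definition of $L_\ell$ gives
\begin{align}\label{eq:lambda}
L_\ell(G)=\Delta(G)\quad\Longleftrightarrow\quad\ell\lambda(G)\ge\Delta(G).
\end{align}

Our main result removes the term $\Delta(G)+1$ from Theorem~\ref{thm:wang} whenever $\ell$ is large in terms of the maximum degree.

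\begin{theorem}\label{thm:cyclic}
Let $\ell\ge3$ be odd, and let $G$ be a graph of maximum degree $\Delta$. Then
\begin{align*}
a_\ell(G)=s_\ell(G)=L_\ell(G)
\end{align*}
in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] $\ell\ge\Delta(\Delta-1)$.
\item[\textup{(ii)}] $\Delta$ is odd and $\ell\ge\Delta$.
\item[\textup{(iii)}] $\Delta$ is even, $\ell\ge\Delta/2$, and either $4\nmid\Delta$ or $\lambda(G)\ne2$.
\item[\textup{(iv)}] $\Delta=kd$ for an odd integer $d\le\ell$, and $\lambda(G)\ge2k-2$.
\end{enumerate}
\end{theorem}

Part~(i) shows that, for each maximum degree, Conjecture~\ref{conj} can fail for only finitely many $\ell$. The quadratic bound is needed only when $4\mid\Delta$ and $\lambda(G)=2$. By \eqref{eq:lambda}, the bounds in parts~(ii) and~(iii) are exactly the points from which graphs with $\lambda=1$ and $\lambda=2$, respectively, have $L_\ell=\Delta$. Hence the conjecture holds for \emph{every} odd $\ell\ge3$ if $\lambda(G)=1$, or if $\lambda(G)=2$ and $4\nmid\Delta$. Part~(iv) shows that a counterexample of Wang's degree $3\ell$ must have $\lambda(G)=3$.

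\begin{corollary}\label{cor:large}
Let $G$ have maximum degree $\Delta$, and let $\ell\ge\max\{3,\Delta(\Delta-1)\}$ be odd. Then $s_\ell(G)=\Delta+1$ if some component of $G$ is $\Delta$-regular and of odd order, and $s_\ell(G)=\Delta$ otherwise.
\end{corollary}

For arbitrary covers we give a criterion valid for all degrees. Let $G^*$ be the $\Delta(G)$-regular graph formed from two disjoint copies of $G$ by joining the two copies of each vertex $v$ with $\Delta(G)-\deg_G(v)$ edges.

\begin{theorem}\label{thm:all}
Let $\ell\ge3$ be odd, and let $G$ be a graph of maximum degree $\Delta$. If $G^*$ has a list of $\Delta$ $V$-joins, not necessarily distinct, such that each edge belongs to at most $\ell$ of them, then $a_\ell(G)=\Delta$. Otherwise $a_\ell(G)=\max\{\Delta+1,L_\ell(G)\}$.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $\ell\ge3$ be odd, and let $G$ be a graph of maximum degree $\Delta$. Then $a_\ell(G)=L_\ell(G)$ in each of the following cases.
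\begin{enumerate}
\item[\textup{(i)}] $\Delta\le2\ell+1$.
\item[\textup{(ii)}] $\Delta$ is odd and $\Delta\le5\ell/2$.
\item[\textup{(iii)}] $\ell\lambda(G)\ge2\Delta-2$.
\end{enumerate}
\end{corollary}

Thus the least maximum degree of a graph with $a_\ell(G)\ne L_\ell(G)$ lies between $2\ell+2$ and $3\ell$. For $\ell=3$ it is $8$ or $9$. In the other direction, Wang's construction extends to all larger multiples of $\ell$.

\begin{proposition}\label{prop:examples}
For every odd $\ell\ge3$ and every integer $k\ge3$, there is a $k\ell$-regular graph $G$ with $L_\ell(G)=k\ell$ and $a_\ell(G)=s_\ell(G)=k\ell+1$.
\end{proposition}

Taking $k=3$ and $k=4$ shows that the bounds on $\ell$ in parts~(ii) and~(iii) of Theorem~\ref{thm:cyclic} are within factors $3$ and $2$ of best possible.

Section~\ref{sec:reductions} reduces the problem to regular graphs and describes colored cyclic covers by words. Section~\ref{sec:odd} treats odd maximum degree. Section~\ref{sec:factors} contains the results on regular factors that we need, including an improvement of a factorization theorem of Thomassen~\cite{Thomassen} and Hasanvand~\cite{Hasanvand}. We prove Theorem~\ref{thm:cyclic} in Section~\ref{sec:cyclic}, and the results on arbitrary covers in Section~\ref{sec:all}. Section~\ref{sec:question} states what is left open.

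\section{Two reductions}\label{sec:reductions}

The first reduction is a standard doubling argument.

\begin{lemma}\label{lem:double}
We have $\lambda(G^*)=\lambda(G)$ and $s_\ell(G)\le s_\ell(G^*)$. Moreover, $a_\ell(G)=\Delta(G)$ if and only if $a_\ell(G^*)=\Delta(G)$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta(G)$, and for $S\subseteq V(G)$ put
\begin{align*}
D(S)=\Delta|S|-2|E(G[S])|=|\partial_G(S)|+\sum_{v\in S}(\Delta-\deg_G(v)).
\end{align*}
Suppose that $W\subseteq V(G^*)$ meets the two copies of $G$ in $S_1$ and $S_2$. Then
\begin{align*}
|\partial_{G^*}(W)|&=|\partial_G(S_1)|+|\partial_G(S_2)|+\sum_{v\in S_1\triangle S_2}(\Delta-\deg_G(v))\\
&\ge D(S_1\setminus S_2)+D(S_2\setminus S_1),
\end{align*}
because $|\partial_G(S_1)|+|\partial_G(S_2)|\ge|\partial_G(S_1\setminus S_2)|+|\partial_G(S_2\setminus S_1)|$. Equality holds when $S_2=\emptyset$. If $|W|$ is odd, then one of the two differences has odd size. Hence $\lambda(G^*)=\lambda(G)$.

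A cover of $G^*$ restricts to a cover of $G$, and a cyclic cover restricts to a cyclic one. Conversely, let $J$ be a $\Delta$-edge-colored cover of $G$. Take two copies of $J$, and join the two copies of each vertex by one edge of each color missing there. The result is a $\Delta$-edge-colored cover of $G^*$.
\end{proof}

A \emph{word} is a map $w$ from $\Z_\ell$ to a set of colors. We write it as a string $w(1)w(2)\cdots w(\ell)$, and we also regard it as an $\ell$-periodic map on $\Z$. Its \emph{shifts} are the words $i\mapsto w(i+t)$. A list of words is \emph{compatible} if each can be shifted so that, at every position, the shifted words have pairwise distinct colors.

\begin{lemma}\label{lem:words}
Suppose that each edge $e$ of $G$ is given a word $w_e$ on a common set of $q$ colors, and that the words at every vertex are compatible. Then $s_\ell(G)\le q$.
\end{lemma}

\begin{proof}
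For each vertex $v$, choose numbers $t_{v,e}$ such that, for every $i$, the colors $w_e(i+t_{v,e})$ with $e$ incident with $v$ are distinct. For $e=uv$ and $j\in\Z_\ell$, join $(u,j-t_{u,e})$ to $(v,j-t_{v,e})$ by an edge of color $w_e(j)$. This defines a cyclic cover. The lift of $e$ at $(v,i)$ has color $w_e(i+t_{v,e})$, so the coloring is proper.
\end{proof}

Voltages on different edges can be chosen independently. Therefore, if $G$ is the edge-disjoint union of spanning subgraphs $G_1,\dots,G_k$, then using disjoint sets of colors gives
\begin{align}\label{eq:sub}
s_\ell(G)\le s_\ell(G_1)+\dots+s_\ell(G_k).
\end{align}

\section{Graphs of odd maximum degree}\label{sec:odd}

Let $q$ be odd. If $\ell=q$, then every edge can be given the word $12\cdots q$. For larger $\ell$ we insert into this word a stretch that alternates between two colors or repeats one color. Alternation on the additional sheets also appears in the colorings of~\cite{CHLM,LMSY}. The difficulty here is to choose the inserted colors consistently at all vertices.

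In this section a graph may have \emph{semi-edges}, each incident with one vertex and contributing $1$ to its degree. The word \emph{edge} is reserved for edges with two ends. A $2$-factor may use semi-edges, so each of its components is a cycle or a path that begins and ends with a semi-edge.

We use a theorem of Hanson, Loten, and Toft~\cite{HLT}: for odd $r\ge3$, every $r$-regular graph with at most $r-1$ cut-edges has a $2$-factor. Loops and parallel edges are allowed in this statement; see~\cite[Theorem~1.1]{KRTWZ}.

\begin{lemma}\label{lem:twofactor}
Let $r\ge3$ be odd, and let $G$ be a connected $r$-regular graph, possibly with semi-edges, that has no cut-edge. Then $G$ has a $2$-factor, and it can be chosen to avoid any one given semi-edge.
\end{lemma}

\begin{proof}
To \emph{cap} a semi-edge is to extend it to a new vertex that carries $(r-1)/2$ loops. If $G$ has at most two semi-edges, cap all of them. Otherwise, cap the given semi-edge, take two copies of the result, and merge each remaining semi-edge with its copy to form an edge. In the second case, at least two edges join the two copies, so none of them is a cut-edge.

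In both cases we obtain an $r$-regular graph whose only cut-edges are the capped semi-edges, and there are at most $2\le r-1$ of these. This graph has a $2$-factor, which contains no cut-edge. Its restriction to $G$ is the required $2$-factor.
\end{proof}

With each set of one, two, or three consecutive integers, we associate a list of labels:
\begin{align*}
\{a\}&:\quad\{a\};\\
\{a,a+1\}&:\quad\{a,a+1\},\ \{a,a+1\};\\
\{a,a+1,a+2\}&:\quad\{a+1\},\ \{a,a+2\},\ \{a,a+2\}.
\end{align*}
Let $I$ be a set of $r$ consecutive integers. An \emph{$I$-labeling} of an $r$-regular graph assigns a label to each edge and semi-edge, subject to two conditions. First, the label of each semi-edge is a singleton. Second, for each vertex $v$ there is a partition of $I$ into sets of the three kinds above whose lists together give exactly the labels at $v$, counted with multiplicity.

\begin{lemma}\label{lem:labels}
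Let $I$ be a set of $r$ consecutive integers, where $r$ is odd. Every $r$-regular graph $G$, possibly with semi-edges, has an $I$-labeling. Moreover, for any one semi-edge $h$ and any $c\in I$, we can require that $h$ has label $\{c\}$.
\end{lemma}

\begin{proof}
We use induction on $r$, and for fixed $r$ on $|V(G)|$. The case $r=1$ is immediate, so let $r\ge3$. If $G$ has no semi-edge, choose $c\in I$ arbitrarily and ignore the references to $h$. We may assume that $G$ is connected.

Suppose that $G$ has a cut-edge. Cut it into two semi-edges $h_1$ and $h_2$, lying in components $G_1$ and $G_2$, with $h$ in $G_1$. By induction, label $G_1$ so that $h$ has label $\{c\}$. The label of $h_1$ is a singleton, so we can label $G_2$ in such a way that $h_2$ has the same label. Rejoining $h_1$ and $h_2$ gives the labeling of $G$.

Now suppose that $G$ has no cut-edge. By Lemma~\ref{lem:twofactor}, it has a $2$-factor $F$ avoiding $h$. Let $P$ consist of the two smallest or the two largest elements of $I$, chosen so that $c\notin P$. This is possible unless $r=3$ and $c$ is the middle element of $I$, in which case we take $P=\{c-1,c+1\}$. In all cases $I\setminus P$ is a set of $r-2$ consecutive integers containing $c$. By induction, $G-F$ has an $(I\setminus P)$-labeling in which $h$ has label $\{c\}$.

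Give label $P$ to all edges on the cycles of $F$. Along each path of $F$, including its two semi-edges, alternate the two singletons contained in $P$. At a vertex on a path, we add these singletons to the partition of $I\setminus P$. At a vertex on a cycle, we add the set $P$ if its elements are consecutive. If instead $P=\{c-1,c+1\}$, the labels at that vertex are $\{c\},P,P$, which is the list of $I$.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $q\le\ell$ be odd positive integers. If $\Delta(G)\le q$, then $s_\ell(G)\le q$.
\end{proposition}

\begin{proof}
Write $\ell=q+2m$. Add semi-edges to make $G$ $q$-regular, and take a $\{1,\dots,q\}$-labeling. For $1\le a\le b\le q$, let
\begin{align*}
W_{a,b}=1\,2\cdots b\,(a\,b)^m\,(b+1)\cdots q.
\end{align*}
Give the word $W_{a,a}$ to the label $\{a\}$, and the word $W_{a,b}$ to the label $\{a,b\}$ with $a<b$. By Lemma~\ref{lem:words}, it suffices to check compatibility at each vertex.

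For $j,x,y\in\{1,\dots,q\}$, define
\begin{align*}
C_j(x,y)=(j+1)\cdots q\,1\cdots j\,(x\,y)^m.
\end{align*}
Clearly $C_b(a,b)$ is a shift of $W_{a,b}$. If $b\ge2$, then $C_{b-1}(b,a)$ is also a shift of $W_{a,b}$, since $b\,(a\,b)^m=(b\,a)^m\,b$. For each set in the partition at a vertex, choose the following shifts of the words in its list:
\begin{align*}
\{a\}&:\quad C_a(a,a);\\
\{a,a+1\}&:\quad C_a(a+1,a),\ C_{a+1}(a,a+1);\\
\{a,a+1,a+2\}&:\quad C_a(a+1,a+1),\ C_{a+1}(a+2,a),\ C_{a+2}(a,a+2).
\end{align*}
In each row the subscripts, the first arguments, and the second arguments each run through the set on the left. So at the vertex we obtain words $C_j(x_j,y_j)$ for $1\le j\le q$, where $j\mapsto x_j$ and $j\mapsto y_j$ are permutations. At a position $i\le q$, the color of the $j$th word is congruent to $i+j$ modulo $q$. At each later position, the colors are $x_1,\dots,x_q$ or $y_1,\dots,y_q$. They are distinct in every case.
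\end{proof}

\section{Regular factors}\label{sec:factors}

\subsection{Balancing $V$-joins}

The next two lemmas turn a partition into $V$-joins into a partition into regular factors. Rebalancing two classes at a time is a classical method for equitable edge-colorings; see de Werra~\cite{deWerra} and Hilton~\cite{Hilton}. Here we do it while keeping all degrees odd.

\begin{lemma}\label{lem:euler}
Let $H$ be a graph in which every degree is even and every component has even order. Then $E(H)$ can be partitioned into two $V$-joins whose degrees differ by at most $2$ at each vertex.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. An Euler tour passes through a vertex $v$ exactly $t_v=\deg_H(v)/2\ge1$ times. If $t_v$ is even, mark one of these passages. Each vertex now has an odd number of unmarked passages, so their total number is even. We can therefore color the edges red and blue so that the color changes along the tour exactly at the unmarked passages. The two degrees at $v$ are both $t_v$ if $t_v$ is odd, and are $t_v-1$ and $t_v+1$ in some order if $t_v$ is even.
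\end{proof}

\begin{lemma}\label{lem:balance}
Let $d$ be odd. If the edges of a $kd$-regular graph can be partitioned into $k$ $V$-joins, then they can be partitioned into $k$ $d$-factors.
\end{lemma}

\begin{proof}
Among the partitions into $V$-joins $J_1,\dots,J_k$, choose one that minimizes $\sum_v\sum_i\deg_{J_i}(v)^2$. Suppose that the degrees at some vertex $u$ are not all $d$. They are odd and have average $d$, so two of them differ by at least $4$, say those of $J_1$ and $J_2$.

The spanning subgraph with edge set $J_1\cup J_2$ has even degrees. Each of its components has even order, because $J_1$ has odd degree at all of its vertices. Replace $J_1$ and $J_2$ by the two $V$-joins from Lemma~\ref{lem:euler}. At each vertex, the new degrees are the closest pair of odd numbers with the given sum. Hence the sum of squares increases at no vertex and decreases at $u$, a contradiction.
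\end{proof}

\subsection{Packing $T$-joins}

The following lemma is not new. We know it as a theorem of DeVos and Seymour~\cite{DS}, and Shu, Zhang, and Zhang~\cite{SZZ} proved the case in which $T$ is the set of vertices of odd degree. We include a short proof.

\begin{lemma}\label{lem:pack}
Let $j\ge1$ and $T\subseteq V(G)$. Suppose that, for every $S\subseteq V(G)$, the number $|\partial_G(S)|$ is even if $|S\cap T|$ is even, and is at least $2j$ if $|S\cap T|$ is odd. Then $G$ has $j$ pairwise disjoint $T$-joins.
\end{lemma}

\begin{proof}
Taking $S=V(G)$ shows that $|T|$ is even. We use induction on $|V(G)|$. If $|V(G)|=1$, then $T=\emptyset$ and the joins may be empty.

Suppose first that every degree is at least $2j$. Then we can choose a minimal set $U$ with $|U|\ge2$ and $|E(G[U])|\ge j(|U|-1)$. By minimality, a partition of $U$ into $p$ parts has at least $j(p-1)$ edges between its parts. By the theorem of Nash-Williams and Tutte~\cite{NW,Tutte61}, this implies that $G[U]$ has $j$ edge-disjoint spanning trees. Contract $U$ to one vertex, and put that vertex in $T$ if and only if $|U\cap T|$ is odd. Induction gives $j$ disjoint joins in the contracted graph. Regarded in $G$, each of them has the wrong parity on an even number of vertices, all in $U$. We correct the $i$th join with edges of the $i$th tree.

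Now let $v$ have degree less than $2j$. Then $v\notin T$, so its degree is even. The hypothesis also excludes cut-edges. By Mader's splitting theorem~\cite{Mader}, we can pair the edges at $v$, replace each pair $uv,vw$ by an edge $uw$, and delete $v$ and any loops, without changing the maximum number of edge-disjoint paths between any two other vertices. Call the resulting graph $G'$. The parities of cuts are unchanged, and disjoint $T$-joins of $G'$ give disjoint $T$-joins of $G$. By induction, it suffices to show that $|S\cap T|$ is even whenever $|\partial_{G'}(S)|<2j$.

Call two vertices of $G$ equivalent if they are joined by $2j$ edge-disjoint paths. The set $\{v\}$ is a class, and every set $S$ as above is a union of classes. The classes are the components left when the edges of weight less than $2j$ are deleted from a Gomory--Hu tree~\cite{GH} of $G$. Each deleted edge defines a cut of $G$ with fewer than $2j$ edges, so both shores of that cut meet $T$ in an even number of vertices. The complement of a class is a disjoint union of such shores. Hence every class meets $T$ in an even number of vertices, and so does $S$.
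\end{proof}

Thomassen~\cite{Thomassen} for odd $k$, and Hasanvand~\cite{Hasanvand} for all $k$, proved the next statement under the stronger assumption $\lambda(G)\ge3k-2$.

\begin{proposition}\label{prop:factorization}
Let $d$ be odd. Every $kd$-regular graph $G$ with $\lambda(G)\ge2k-2$ can be partitioned into $k$ $d$-factors.
\end{proposition}

\begin{proof}
We may assume that $k\ge2$. Since $|\partial_G(S)|\equiv kd|S|\pmod2$, Lemma~\ref{lem:pack} applies with $T=V(G)$ and $j=k-1$. The edges outside the resulting $V$-joins have degree congruent to $kd-(k-1)\equiv1\pmod2$ at each vertex, so they form one more $V$-join. Now apply Lemma~\ref{lem:balance}.
\end{proof}

\subsection{Odd factors of even-regular graphs}

The last lemma of this section is a theorem of Gallai~\cite{Gallai}, with edge-connectivity replaced by $\lambda$. See~\cite{Hasanvand} for a more general result.

\begin{lemma}\label{lem:gallai}
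Let $G$ be $q$-regular with $q$ even, and let $r$ be odd with $0<r<q$. If $\lambda(G)\min\{r,q-r\}\ge q$, then $G$ has an $r$-factor.
\end{lemma}

\begin{proof}
Write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. By the theorem of Belck and Tutte~\cite{Belck,Tutte52}, an $r$-factor exists if, for all disjoint $S,T\subseteq V(G)$, the number of components $Q$ of $G-S-T$ with $r|Q|+e(Q,T)$ odd is at most $r|S|+(q-r)|T|-e(S,T)$. Put $\theta=r/q$. Counting the edges at $S$ and at $T$ gives
\begin{align*}
r|S|+(q-r)|T|-e(S,T)\ge\sum_Q\bigl(\theta\,e(Q,S)+(1-\theta)\,e(Q,T)\bigr),
\end{align*}
where the sum is over all components of $G-S-T$. Let $Q$ be one of the components being counted. If $|Q|$ is odd, its term is at least $\lambda(G)\min\{\theta,1-\theta\}\ge1$. If $|Q|$ is even, then $e(Q,T)$ is odd. So is $e(Q,S)$, because all cuts of $G$ have even size, and the term is again at least $1$.
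\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}\label{sec:cyclic}

When $4\mid\Delta(G)$ and $\lambda(G)=2$, Lemma~\ref{lem:gallai} supplies no factor of odd degree. We then use a perfect matching in which edges may also have weight $-1$, together with a word whose colors are almost evenly spaced.

\begin{lemma}\label{lem:spaced}
Let $q\ge2$ be even, and let $\ell\ge q(q-1)$ be odd. There is a word $w$ on $q$ colors in which any $q-1$ consecutive letters are distinct and any $q+1$ consecutive letters include every color.
\end{lemma}

\begin{proof}
Write $\ell=nq+b$, where $1\le b\le q-1\le n$. Put $\beta=b(n+1)/\ell$, so that $1-\beta=(q-b)n/\ell$. For $j\in\Z$, consider the Beatty sequences
\begin{align*}
x_j=\left\lceil\frac{j}{\beta}\right\rceil,\qquad x'_j=\left\lfloor\frac{j}{1-\beta}\right\rfloor+1.
\end{align*}
Both are strictly increasing. An integer $i$ belongs to the first exactly when $\lfloor i\beta\rfloor-\lfloor(i-1)\beta\rfloor=1$, and to the second exactly when $\lceil i(1-\beta)\rceil-\lceil(i-1)(1-\beta)\rceil=1$. These two differences lie in $\{0,1\}$ and sum to $1$, so the sequences partition $\Z$.

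Use $b$ of the colors in cyclic order on the positions $x_j$, and the other $q-b$ colors in cyclic order on the positions $x'_j$. Since $x_{j+b(n+1)}=x_j+\ell$ and $x'_{j+(q-b)n}=x'_j+\ell$, this coloring is $\ell$-periodic. The distance between successive occurrences of a color is the floor or the ceiling of one of the numbers
\begin{align*}
\frac{b}{\beta}=q-\frac{q-b}{n+1},\qquad\frac{q-b}{1-\beta}=q+\frac bn.
\end{align*}
Both numbers lie between $q-1$ and $q+1$. Hence so does every such distance, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:even}
Let $q\ge4$ be even, and let $\ell\ge q(q-1)$ be odd. Every $q$-regular graph $G$ with $\lambda(G)\ge2$ satisfies $s_\ell(G)=q$.
\end{proposition}

\begin{proof}
The graph $2G$ is $2q$-regular, and $\lambda(2G)(q-1)\ge4(q-1)\ge2q$. By Lemma~\ref{lem:gallai}, it has a $(q+1)$-factor. Let $\mu(e)+1$ be the number of copies of $e$ in this factor. Then $\mu(e)\in\{-1,0,1\}$, and the values of $\mu$ at each vertex sum to $1$.

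Take $w$ from Lemma~\ref{lem:spaced}. Let $y(i)$ be the one color that does not occur among
\begin{align}\label{eq:window}
w(i),\ w(i-1),\ \dots,\ w(i-q+2).
\end{align}
Adding $w(i+1)$ and $w(i+2)$ to this list gives $q+1$ consecutive letters, so $y(i)$ is one of these two colors. They are distinct because $q\ge4$. Let $z(i)$ be the other one, so that
\begin{align}\label{eq:exchange}
\{y(i),z(i)\}=\{w(i+1),w(i+2)\}\quad\text{for all }i.
\end{align}
Give an edge $e$ the word $y$, $w$, or $z$ according as $\mu(e)$ is $1$, $0$, or $-1$.

A vertex with $t$ edges of weight $-1$ has $t+1$ edges of weight $1$ and $q-1-2t$ edges of weight $0$. Start with the word $y$ and the $q-1$ shifts of $w$ in \eqref{eq:window}. These have distinct colors at every position $i$. For $0\le j<t$, replace the two words $w(i-2j)$ and $w(i-2j-1)$ by $y(i-2j-2)$ and $z(i-2j-2)$. By \eqref{eq:exchange}, this does not change the set of colors at any position. We now have $t+1$ shifts of $y$, $t$ shifts of $z$, and $q-1-2t$ shifts of $w$. Thus the words at the vertex are compatible, and Lemma~\ref{lem:words} applies.
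\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By Theorem~\ref{thm:wang}, we may assume that $L_\ell(G)=\Delta$, and it suffices to prove that $s_\ell(G)\le\Delta$. By \eqref{eq:lambda}, we have $\lambda(G)>0$. In particular, $\lambda(G)\ge2$ if $\Delta$ is even. By Lemma~\ref{lem:double}, we may replace $G$ with $G^*$ and assume that $G$ is $\Delta$-regular.

Part~(ii) is Proposition~\ref{prop:odd}. For part~(iv), Proposition~\ref{prop:factorization} partitions $G$ into $k$ $d$-factors. Each has $s_\ell\le d$ by Proposition~\ref{prop:odd}, and \eqref{eq:sub} gives $s_\ell(G)\le kd$.

For part~(iii), the case $4\nmid\Delta$ is part~(iv) with $k=2$. If $4\mid\Delta$, then $\lambda(G)\ge4$ and $4(\Delta/2-1)\ge\Delta$. By Lemma~\ref{lem:gallai}, $G$ is the union of two edge-disjoint factors of odd degrees $\Delta/2-1$ and $\Delta/2+1$. Both degrees are at most $\ell$, since $\ell$ is odd and is at least the even number $\Delta/2$. Apply Proposition~\ref{prop:odd} and \eqref{eq:sub} again.

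Finally, part~(i) follows from parts~(ii) and~(iii) if $4\nmid\Delta$, and from Proposition~\ref{prop:even} if $4\mid\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
We have $\ell\ge\Delta$, so \eqref{eq:lambda} gives $L_\ell(G)=\Delta$ unless $\lambda(G)=0$. The latter holds exactly when $G$ has a $\Delta$-regular component of odd order. Also, if $|S|\ge3$, then
\begin{align*}
2\ell|E(G[S])|\le\Delta\ell|S|\le(\Delta+1)(\ell|S|-1),
\end{align*}
so $L_\ell(G)\le\Delta+1$. The result follows from Theorem~\ref{thm:cyclic}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{The criterion}

\begin{lemma}\label{lem:criterion}
Let $G$ be $q$-regular, and let $\ell$ be odd. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $a_\ell(G)=q$.
\item[\textup{(b)}] $G$ has a list of $q$ $V$-joins such that each edge belongs to at most $\ell$ of them.
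\item[\textup{(c)}] $\ell G$ can be partitioned into $q$ $\ell$-factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a), and fix a $q$-edge-colored $\ell$-fold cover. Let $x_c(e)$ be the number of lifts of $e$ with color $c$. Each color class is a perfect matching, so the values of $x_c$ at any vertex sum to the odd number $\ell$. Hence $\{e:x_c(e)\text{ is odd}\}$ is a $V$-join. Since $\sum_cx_c(e)=\ell$, each edge lies in at most $\ell$ of these joins. This proves (b).

Assume (b). Then $\ell G$ has $q$ pairwise disjoint $V$-joins. The remaining edges have degree congruent to $\ell q-q\equiv0\pmod2$ at each vertex, so we can add them to one of the joins. Lemma~\ref{lem:balance} now gives (c).

Assume (c), and regard the $q$ factors as colors. For a vertex $v$, form a bipartite graph $B_v$ whose two parts are the edges of $G$ at $v$ and the colors. Each edge of $\ell G$ at $v$ gives one edge of $B_v$, joining the edge of $G$ that it copies to its color. The graph $B_v$ is $\ell$-regular, so by K\H{o}nig's theorem it splits into $\ell$ perfect matchings. In $\ell G$, split $v$ into $\ell$ vertices, one for each of these matchings, and do the same at every vertex. Each new vertex is incident with one edge of each color, and with one copy of each edge of $G$ at the original vertex. We have obtained a $q$-edge-colored $\ell$-fold cover, which proves (a).
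\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:double} and~\ref{lem:criterion}, the stated $V$-joins exist if and only if $a_\ell(G)=\Delta$. If $a_\ell(G)>\Delta$, then Theorem~\ref{thm:wang} gives $a_\ell(G)=\max\{\Delta+1,L_\ell(G)\}$.
\end{proof}

We now use two theorems on even subgraphs, meaning spanning subgraphs in which all degrees are even. Every bridgeless graph has a list of seven even subgraphs covering each edge exactly four times, by Bermond, Jackson, and Jaeger~\cite{BJJ}. It also has a list of ten even subgraphs covering each edge exactly six times, by Fan~\cite{Fan}.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
As before, we may assume that $\ell\lambda(G)\ge\Delta$ and that $G$ is $\Delta$-regular. For part~(iii), the graph $\ell G$ is $\Delta\ell$-regular and $\lambda(\ell G)\ge2\Delta-2$. Proposition~\ref{prop:factorization} then gives condition (c) of Lemma~\ref{lem:criterion}. In the other parts we verify condition (b).

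For part~(ii), if $\Delta\le\ell$, we take $\Delta$ copies of the $V$-join $E(G)$. Otherwise $\lambda(G)>1$. Since $\Delta$ is odd, the shores of a cut of size $1$ would be odd, so $G$ is bridgeless. The complement of an even subgraph of $G$ is a $V$-join. Hence $G$ has seven $V$-joins using each edge three times, and ten $V$-joins using each edge four times. If $\ell=4j+1$, take $j$ copies of the list of ten together with $E(G)$. If $\ell=4j+3$, take $j$ copies of the list of ten together with the list of seven. Each edge is used $\ell$ times. The number of joins is $10j+1$ or $10j+7$, respectively, which is the largest odd integer not exceeding $5\ell/2$. So we have at least $\Delta$ joins.

For part~(i), odd $\Delta$ is covered by part~(ii). If $\Delta$ is even, then $\Delta\le2\ell$. Every component of $G$ has even order because $\lambda(G)>0$. By Lemma~\ref{lem:euler}, $G$ has two disjoint $V$-joins, and we take each of them $\Delta/2$ times.
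\end{proof}

\subsection{Counterexamples of degree $k\ell$}

The construction follows Wang's~\cite{Wang}: the vertices of a Petersen graph are replaced by triangles with parallel edges, and a parity count excludes the coloring.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let the Petersen graph have outer edges $u_iu_{i+1}$, inner edges $v_iv_{i+2}$, and spokes $u_iv_i$, where $i\in\Z_5$. Replace each spoke by $k-2$ parallel edges to obtain a $k$-regular graph $H$. In the Petersen graph, at least three edges leave any odd set, and at least one of them is a spoke. Hence $\lambda(H)\ge k$.

A perfect matching of $H$ contains at most two outer edges. If it contained only $u_iu_{i+1}$, it would use spokes at the other three outer vertices, leaving the nonadjacent vertices $v_i$ and $v_{i+1}$. So every perfect matching of $H$ has an even number of outer edges.

Let $q=k\ell$. For each vertex $x$ of $H$, add two vertices $x'$ and $x''$. Join each of them to $x$ by $(q-k)/2$ edges, and join them to each other by $(q+k)/2$ edges. The resulting graph $G$ is $q$-regular. A cut that splits one of the triples $Q_x=\{x,x',x''\}$ has at least $q-k\ge k$ edges. An odd set that splits no triple corresponds to an odd set of $H$. Thus $\lambda(G)\ge k$, and $L_\ell(G)=q$ by \eqref{eq:lambda}.

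Suppose that $G$ has $q$ $V$-joins using each edge at most $\ell$ times. Each join meets $\partial_G(Q_x)$, because $|Q_x|$ is odd. This cut has $k$ edges and $k\ell=q$. So each join meets it exactly once, and each of its edges is used exactly $\ell$ times. The joins therefore restrict to perfect matchings of $H$ that use outer edges $5\ell$ times in total. This is impossible, since $5\ell$ is odd. Lemma~\ref{lem:criterion} and Theorem~\ref{thm:wang} give $a_\ell(G)=s_\ell(G)=q+1$.
\end{proof}

\section{Concluding questions}\label{sec:question}

Wang~\cite{Wang} asked whether $s_\ell(G)=a_\ell(G)$ always holds. Theorem~\ref{thm:cyclic} gives a positive answer in its four cases, but we do not settle the question in general. For $\Delta\le2\ell+1$, Corollary~\ref{cor:all} shows that it is equivalent to Conjecture~\ref{conj}. Two cases are left in that range. One is odd $\Delta>\ell$. The other is $4\mid\Delta$ with $\lambda(G)=2$ and $\ell<\Delta(\Delta-1)$. Does Conjecture~\ref{conj} hold for every graph with $\Delta\le2\ell+1$?

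For arbitrary covers, Proposition~\ref{prop:examples} may account for all exceptional degrees. If $\ell\nmid\Delta$ and $L_\ell(G)=\Delta$, then \eqref{eq:lambda} and parity give $\lambda(\ell G^*)\ge\Delta+2$. A conjecture attributed to Rizzi (see~\cite{DS,Rizzi}) would give $\lambda(H)-2$ disjoint $V$-joins in every regular graph $H$. By Theorem~\ref{thm:all}, it would imply a positive answer to the following question. Is $a_\ell(G)=L_\ell(G)$ whenever $\ell$ does not divide $\Delta(G)$?

\end{document}
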